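# The Exact Price of Envy-Free Contracts with Subsidies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castiglioni, Chen and Li showed that the price of fairness of envy-free contracts with subsidies, for $n$ agents, lies between $\Omega(n^{n-1})$ and $(n+1)^n$. We prove that it is exactly $P_n=1+n+\dots+n^{n-1}$. This follows from an exact formula that also accounts for how much the agents' success probabilities differ. A polynomial-time algorithm achieves the factor $P_n$, and we prove that approximating the optimal fair revenue within $P_n^{1-\varepsilon}$ is NP-hard for every $\varepsilon>0$. We also answer their open question on a constant number of agents: for every fixed $n\ge2$, the problem is NP-hard and has a fully polynomial-time approximation scheme (FPTAS).

## 1. Model and results

### 1.1 Model

We use the model of [1]. There are $n\ge2$ agents and $m\ge1$ tasks. If agent $i$ works on task $j$, she pays a cost $c_{ij}\ge0$ and succeeds with probability $p_{ij}$. Success gives the principal a reward $r_j\in[0,1]$. Write
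$$q_{ij}=p_{ij}r_j,\qquad w_{ij}=q_{ij}-c_{ij},\qquad W_j=\max_i w_{ij}.$$
We call $w_{ij}$ the *welfare* of agent $i$ on task $j$. As in [1], we assume $W_j\ge0$ for every $j$.

A *contract* $(S,\alpha,s)$ consists of a partition $S_1,\dots,S_n$ of the tasks into possibly empty bundles, shares $\alpha_j\in[0,1]$, and subsidies $s_i\ge0$. It must satisfy the *effort constraints* $\alpha_jq_{ij}\ge c_{ij}$ for all $j\in S_i$. Put
$$u_{ij}(\alpha_j)=\max\{\alpha_jq_{ij}-c_{ij},0\},\qquad u_i(T;\alpha)=\sum_{j\in T}u_{ij}(\alpha_j).$$
We omit $\alpha$ when it is clear. Agent $i$'s utility is $V_i=u_i(S_i)+s_i$. The contract is *envy-free with subsidies* (EFS) if
$$V_i\ge u_i(S_h)+s_h\qquad\text{for all agents } i,h.$$
Its revenue is
$$\mathrm{Rev}=\sum_i\sum_{j\in S_i}(1-\alpha_j)q_{ij}-\sum_i s_i .$$

Without fairness constraints, the optimal revenue is $\mathrm{OPT}=\sum_jW_j$. Let $\mathrm{OPT}_{\rm EFS}$ be the optimal revenue of an EFS contract. The *price of fairness* of a class of instances is the supremum of $\mathrm{OPT}/\mathrm{OPT}_{\rm EFS}$ over its instances with $\mathrm{OPT}>0$. We write $\mathrm{PoF}(n)$ for the price of fairness of all instances with $n$ agents. In computational statements, the inputs are rational numbers written in binary.

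### 1.2 Previous results

To our knowledge, the best previous bounds are those of Castiglioni, Chen and Li [1]. Their main theorem, $\mathrm{PoF}(n)=n^{n+O(1)}$, rests on the estimates
$$\Big(\frac{n^2}{n+1}\Big)^{n-1}\le \mathrm{PoF}(n)\le (n+1)^n,$$
where the lower bound is for $n\ge3$. The two sides differ by a factor asymptotic to $e^2n$.

They also prove that computing $\mathrm{OPT}_{\rm EFS}$ exactly is NP-hard when $n$ is part of the input, and takes polynomial time for constant $m$. They prove no hardness of approximation, and they leave the case of constant $n$ open.

Without subsidies, the price of fairness is unbounded and revenue is NP-hard to approximate within any constant. Even with three agents, no ratio below $5/2$ is achievable in polynomial time unless P = NP [2]. Welfare in that model is also NP-hard to approximate within any constant [3].

### 1.3 New results

For $2\le k\le n$ and $1\le\rho<\infty$, let $\mathcal I(n,k,\rho)$ be the class of $n$-agent instances with the following property. On each task $j$, the positive numbers among $q_{1j},\dots,q_{nj}$ take at most $k$ distinct values, and the largest is at most $\rho$ times the smallest. When $r_j>0$, this is just a condition on the success probabilities.

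**Theorem 1 (exact price of fairness).** The price of fairness of $\mathcal I(n,k,\rho)$ is
$$F(n,k,\rho)=\frac1{n-1}\left(\frac{n^k}{\big(1+(n-1)\rho^{-1/(k-1)}\big)^{k-1}}-1\right),$$
and it is attained by an instance with one task. Consequently, for every $n\ge2$,
$$\boxed{\ \mathrm{PoF}(n)=P_n:=\frac{n^n-1}{n-1}=1+n+\dots+n^{n-1},\ }$$
and this supremum is not attained. On every instance of $\mathcal I(n,k,\rho)$, an EFS contract with revenue at least $\mathrm{OPT}/F(n,k,\rho)$ can be computed in polynomial time.

In particular, $\mathrm{PoF}(n)=(1+O(1/n))\,n^{n-1}$. Both previous bounds are strictly improved.

| $n$ | Lower bound of [1] | Exact value | Upper bound of [1] |
|---|---|---|---|
| 2 | – | 3 | 9 |
| 3 | 5.06 | 13 | 64 |
| 4 | 32.77 | 85 | 625 |
| 5 | 301.41 | 781 | 7776 |

Theorem 1 gives a polynomial-time $P_n$-approximation of $\mathrm{OPT}_{\rm EFS}$. The next result shows that this ratio is optimal up to a factor $1-o(1)$ in the exponent, unless P = NP.

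**Theorem 2 (inapproximability).** For every fixed $\varepsilon\in(0,1)$, it is NP-hard to approximate $\mathrm{OPT}_{\rm EFS}$ within a factor $n^{(1-\varepsilon)n}$, and hence within $P_n^{1-\varepsilon}$.

**Theorem 3 (constant number of agents).** Fix any $n\ge2$.

- (a) Computing $\mathrm{OPT}_{\rm EFS}$ is NP-hard.
- (b) For every $\varepsilon\in(0,1)$, an exactly EFS contract with revenue at least $(1-\varepsilon)\mathrm{OPT}_{\rm EFS}$ can be computed in time polynomial in the input length and $1/\varepsilon$.

Finally, Section 6 shows that the price of fairness drops to exactly $n$ if envy-freeness is required only in expectation over a lottery.

The proofs are self-contained apart from the NP-hardness of Independent Set and Partition [8] and standard algorithms. Borrowed ideas are credited where they are used.

## 2. Preliminaries

**Accounting.** Let $\mathrm{SW}=\sum_i\sum_{j\in S_i}w_{ij}$. By the effort constraints, every contract satisfies
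$$\mathrm{Rev}=\mathrm{SW}-\sum_iV_i. \tag{1}$$
In an EFS contract, every agent's utility is at least every agent's subsidy. Hence, for all agents $i,h$,
$$\mathrm{Rev}\le \mathrm{SW}-ns_i\qquad\text{and}\qquad s_i\ge u_i(S_h)-u_i(S_i). \tag{2}$$

**Zero-rent assignment** [2]. For a task $j$, take the least share at which some agent satisfies the effort constraint, and assign $j$ to that agent. This share exists because $W_j\ge0$. Every agent then values the task at $0$, and the task yields nonnegative revenue.

**Scaling.** Multiplying all $q_{ij}$, $c_{ij}$ and $s_i$ by one positive constant preserves all constraints and revenue ratios. In constructions we may therefore use $q_{ij}>1$. Dividing by $\max q_{ij}$ and taking $r_j=1$ gives a valid instance.

**Unable agents.** We call agent $i$ *unable* on task $j$ if $q_{ij}=0<c_{ij}$. She cannot be assigned that task, and she values it at $0$.

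## 3. Proof of Theorem 1

### 3.1 Upper bound

As in [1], it suffices to treat one task. Given an EFS contract for each task separately, take the unions of the bundles and the sums of the subsidies. The envy inequalities add, as do the revenues and the values of $\mathrm{OPT}$.

Fix one task and drop its index. If $W=0$, use the zero-rent assignment. Otherwise consider the upper envelope
$$U(\alpha)=\max_{i:\,q_i>0}(\alpha q_i-c_i),$$
a standard tool for linear contracts [5]. It is convex, piecewise linear and strictly increasing, with $U(0)\le0<U(1)=W$.

Let $\beta_1\in[0,1)$ be the zero of $U$. Let $\beta_1<\dots<\beta_\ell<\beta_{\ell+1}=1$ be the endpoints of its maximal linear pieces on $[\beta_1,1]$. Relabel the agents so that $U(\alpha)=\alpha q_i-c_i$ on $[\beta_i,\beta_{i+1}]$. Then
$$0<q_1<\dots<q_\ell\le\rho q_1,\qquad \ell\le k,\qquad w_\ell=W.$$

**The algorithm.** For $i\le\ell$, put $U_i=U(\beta_i)\ge0$. The $i$-th candidate contract assigns the task to agent $i$ at share $\beta_i$ with no subsidy, and gives every other agent the subsidy $U_i$. Every agent then has utility exactly $U_i$, and nobody values the task above $U_i$. So the candidate is EFS, and by (1) its revenue is
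$$R_i=w_i-nU_i.$$
The algorithm returns the best candidate, which takes polynomial time. Let $R=\max_iR_i$.

**A recurrence.** For $2\le i\le\ell$, put $x_i=q_{i-1}/q_i\in(0,1)$. The lines of agents $i-1$ and $i$ meet at $\beta_i$, so
$$w_i=U_i+(1-\beta_i)q_i,\qquad w_{i-1}=U_i+(1-\beta_i)q_{i-1}.$$
Therefore $w_{i-1}=x_iw_i+(1-x_i)U_i$. Since $nU_i\ge w_i-R$, we obtain
$$nw_{i-1}\ge\big(1+(n-1)x_i\big)w_i-(1-x_i)R. \tag{3}$$
Define $Z_i=(n-1)w_i+R$. Multiplying (3) by $n-1$ and adding $nR$ gives
$$nZ_{i-1}\ge\big(1+(n-1)x_i\big)Z_i .$$
Since $U_1=0$, we have $w_1=R_1\le R$, and so $Z_1\le nR$. Set $x_i=1$ for $\ell<i\le k$. Iterating the recurrence gives
$$(n-1)W+R=Z_\ell\le nR\prod_{i=2}^k\frac{n}{1+(n-1)x_i}. \tag{4}$$

We have $\prod_{i=2}^kx_i=q_1/q_\ell\ge1/\rho$. The function $y\mapsto\ln(1+(n-1)e^y)$ is increasing and convex. Jensen's inequality at the points $\ln x_i$ therefore gives
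$$\prod_{i=2}^k\big(1+(n-1)x_i\big)\ge\big(1+(n-1)\rho^{-1/(k-1)}\big)^{k-1}.$$
Substituting into (4) yields $W\le F(n,k,\rho)\,R$.

### 3.2 A matching instance

If $\rho=1$, then $F=1$, and every instance with $\mathrm{OPT}>0$ attains the bound. Let $\rho>1$. The instance below refines the geometric construction of [1] so that every inequality in Section 3.1 is tight. Put
$$x=\rho^{-1/(k-1)}\in(0,1),\qquad \lambda=\frac{n}{1+(n-1)x}>1.$$
There is one task. For $1\le i\le k$, let
$$q_i=x^{1-i},\qquad w_i=\frac{n\lambda^{i-1}-1}{n-1},\qquad c_i=q_i-w_i.$$
The other $n-k$ agents are unable. Note that $1=w_1<\dots<w_k=F(n,k,\rho)$.

Let $b_i=(w_i-1)/n\ge0$. For $2\le i\le k$, the identity $(n-1)w_i+1=\lambda\big((n-1)w_{i-1}+1\big)$ rearranges to
$$w_{i-1}=xw_i+(1-x)b_i. \tag{5}$$
Thus $w_i\le w_{i-1}/x$. Since $w_1=q_1$, induction gives $w_i\le q_i$, so all costs are nonnegative. After scaling, the instance belongs to $\mathcal I(n,k,\rho)$. In the unscaled units, $\mathrm{OPT}=F(n,k,\rho)$.

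We claim that every EFS contract has revenue at most $1$. If agent $1$ gets the task, this follows from (1). Suppose that agent $i\in\{2,\dots,k\}$ gets it at share $\alpha$, and let $y=\alpha q_i-c_i\ge0$. By (5), agent $i-1$ values the task at no less than
$$w_{i-1}-(1-\alpha)q_{i-1}=w_{i-1}-x(w_i-y)=(1-x)b_i+xy.$$
The two envy constraints between agents $i$ and $i-1$ give
$$y+s_i\ \ge\ s_{i-1}\ \ge\ (1-x)b_i+xy+s_i.$$
Comparing the outer terms gives $y\ge b_i$. The second inequality then gives $s_{i-1}\ge b_i$. By (2), $\mathrm{Rev}\le w_i-nb_i=1$, as claimed.

Assigning the task to agent $1$ at share $0$ with no subsidies is EFS and earns $1$. So the ratio on this instance is exactly $F(n,k,\rho)$.

### 3.3 Unrestricted instances

Every instance with $n$ agents lies in $\mathcal I(n,n,\rho)$ for some finite $\rho$. The function $F(n,n,\rho)$ is strictly increasing in $\rho$ and tends to $P_n$. Hence $\mathrm{PoF}(n)=P_n$, and no instance attains it. ∎

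## 4. Proof of Theorem 2

We reduce from Independent Set. The use of one productive agent and one envious agent per edge comes from [2]. The new ingredient is a long chain of agents, shifted by one position for each task. The shift prevents the principal from using one task to pay off the envy caused by another. As a result, if the productive agent cannot be used profitably, revenue falls to the bottom of the chain.

### 4.1 Construction

The input is a graph on the vertices $0,\dots,m-1$ and an integer $K$ with $1\le K\le m$. We must decide whether there is an independent set of size $K$. By adding isolated vertices and increasing $K$ by their number, we may assume
$$m\ge4,\qquad K\le m\le 2K-2.$$
Let $\mathcal E$ be the family consisting of all edges and all single-vertex sets. Fix an integer $d\ge2$ with $3/(d+2)<\varepsilon$, and set
$$B=m^d,\qquad n=2mB,\qquad L=n-|\mathcal E|-1,\qquad \delta=\frac1{4m},$$
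$$E=B^{L+1},\qquad H=\frac{nE}{K-1/2}.$$
Then $L\ge n-m^2\ge m$, $\ H\ge 2BE$, and $\delta n=B/2$.

The tasks are the vertices. The $n$ agents are listed below. Each is unable on all tasks not listed for her.

| Agent | Tasks | Welfare on task $j$ | Rank |
|---|---|---|---|
| chain agent $i\in\{1,\dots,L\}$ | all $j$ with $i+j\le L$ | $B^{i+j}$ | $i$ |
| watcher $e\in\mathcal E$ | all $j\in e$ | $E$ | $L+1$ |
| the star | all $j$ | $H$ | $L+2$ |

An agent with rank $t$ and welfare $w$ on a task has $q=w\delta^{1-t}$ and $c=q-w\ge0$ on that task. All numbers have $O(n\log n)$ bits, so the construction takes polynomial time.

At share $\alpha$, such an agent's payoff from working is $w\big(1-(1-\alpha)\delta^{1-t}\big)$. If she holds the task, her effort constraint forces $1-\alpha\le\delta^{t-1}$. This gives the following property.

> $(*)$ If an agent has welfare $w>0$ on a task that is held by an agent of higher rank, then she values the task at no less than $(1-\delta)w$.

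### 4.2 Yes-instances have revenue at least $B^{L+2}$

Let $I$ be an independent set of size $K$. Give $I$ to the star, with shares at which she values each of its tasks at $E/K$. Such shares exist because $0\le E/K\le H$. Give every other task to chain agent $1$ at share $0$. This is feasible because she is able on every task and has zero costs, and everyone values these tasks at $0$. Give the star no subsidy and every other agent the subsidy $E$.

Every agent now has utility exactly $E$, so only the star could be envied. A watcher values $I$ at no more than $E$, because $|I\cap e|\le1$. A chain agent values $I$ at no more than $B+B^2+\dots+B^L\le E$. So the contract is EFS, and by (1),
$$\mathrm{Rev}\ge KH-nE=H/2\ge B^{L+2}.$$

### 4.3 No-instances have revenue at most $mB^m$

Suppose there is no independent set of size $K$, and consider any EFS contract.

**Case 1: the star holds both ends of an edge $e$.** Watcher $e$ holds nothing. By $(*)$ and (2), her subsidy is at least $2(1-\delta)E$. Also $\mathrm{SW}\le mH\le(2K-2)H=2nE-H$. Hence, by (2),
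$$\mathrm{Rev}\le2\delta nE-H=BE-H<0.$$

**Case 2: the star holds a nonempty independent set.** She holds at most $K-1$ tasks, so
$$\mathrm{SW}\le(K-1)H+mE=nE-H/2+mE.$$
Let $j$ be one of her tasks. Watcher $\{j\}$ holds nothing, so her subsidy is at least $(1-\delta)E$. Hence
$$\mathrm{Rev}\le\delta nE+mE-H/2\le(m-B/2)E\le0.$$

**Case 3: the star holds nothing.** The holder of each task $j$ has welfare $B^{\ell_j}$ on it, for some integer $\ell_j\le L+1$. Let $\ell=\max_j\ell_j$. Then $\mathrm{Rev}\le\mathrm{SW}\le mB^\ell$, so we are done if $\ell\le m$.

Suppose $\ell>m$. Let $j$ be the **largest** task with $\ell_j=\ell$, and put $i=\ell-1-j$. Then $i\ge1$ and $i+j\le L$. So chain agent $i$ exists and has welfare $B^{\ell-1}$ on task $j$. The holder of $j$ is either chain agent $i+1$ or a watcher. By $(*)$, agent $i$ values $j$ at no less than $(1-\delta)B^{\ell-1}$.

Agent $i$ holds no task $j'>j$. Such a task would have $\ell_{j'}=i+j'\ge\ell$, contradicting the choice of $\ell$ and $j$. Therefore
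$$u_i(S_i)\le\sum_{j'<j}B^{i+j'}\le\frac{B^{\ell-1}}{B-1}.$$
By (2),
$$s_i\ge\Big(1-\delta-\frac1{B-1}\Big)B^{\ell-1}\ge\frac12B^{\ell-1},$$
and so $\mathrm{Rev}\le mB^\ell-\frac n2B^{\ell-1}=0$.

### 4.4 The gap

The ratio between the two bounds is
$$\frac{B^{L+2}}{mB^m}\ge B^{L+1-m}\ge B^{n-2m^2}.$$
Since $n=2m^{d+1}\le m^{d+2}$, we have $B\ge n^{d/(d+2)}$. Also $2m^2=n/m^{d-1}\le n/d$. The ratio is therefore at least
$$n^{n(d-1)/(d+2)}>n^{(1-\varepsilon)n}.$$
So an $n^{(1-\varepsilon)n}$-approximation would decide Independent Set. The last assertion of the theorem follows from $P_n<n^n$. ∎

## 5. Proof of Theorem 3

### 5.1 NP-hardness for every $n\ge2$

Let the positive integers $a_1,\dots,a_m$, with sum $A$, be an instance of Partition. Create one task for each $a_j$, with
$$q_{1j}=2a_j,\quad c_{1j}=0,\qquad q_{2j}=8a_j,\quad c_{2j}=4a_j.$$
Any further agents are unable on all tasks. We show that $\mathrm{OPT}_{\rm EFS}\ge5A/2$ if and only if the integers can be split into two parts of equal sum.

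Given such a split, give one part to each of agents $1$ and $2$, with all shares $1/2$ and no subsidies. Agent $1$ values both parts at $A/2$, and everyone else values both at $0$. The contract is EFS and earns $A/2+4\cdot A/2=5A/2$.

Conversely, take any EFS contract. Let $x=\sum_{j\in S_1}a_j$ and $y=\sum_{j\in S_2}a_j$, so that $x+y=A$ and $\mathrm{SW}=2x+4y$. Every share on $S_2$ is at least $1/2$, so $V_1\ge u_1(S_2)\ge y$. At every share $\alpha$,
$$u_{1j}(\alpha)-u_{2j}(\alpha)=\big(2\alpha-\max\{8\alpha-4,0\}\big)a_j\le a_j.$$
Hence $V_2\ge u_2(S_1)+s_1\ge V_1-x\ge y-x$. All utilities are nonnegative, so (1) gives
$$\mathrm{Rev}\le2x+3y-\max\{y-x,0\}=\frac{5A}2-\frac{|y-x|}2.$$
Revenue at least $5A/2$ thus forces $x=y$. This proves (a).

### 5.2 Restoring exact envy-freeness

For (b), write $W=\mathrm{OPT}$. If $W=0$, the zero-rent assignment is optimal, so assume $W>0$.

We use a dynamic program over rounded bundle values, as in [2, 4]. Rounding destroys exact envy-freeness. In ordinary fair division it can be restored by permuting the bundles and recomputing the subsidies [4, 7]. Here a permutation may lose revenue or violate effort constraints. We control the loss by first giving the agents a small part of the principal's share, an idea used for approximate incentive compatibility in [6].

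Call $(S,\alpha)$ an *assignment* if it allocates all tasks and satisfies the effort constraints. Its *gross revenue* is
$$G(S,\alpha)=\sum_i\sum_{j\in S_i}(1-\alpha_j)q_{ij}\le W.$$
Fix $\eta\in(0,1/2]$. The procedure **Repair** acts on an assignment as follows.

1. Set $\alpha'_j=\alpha_j+\eta(1-\alpha_j)$ and $v'_{ih}=u_i(S_h;\alpha')$.
2. Find a permutation $\pi$ that maximizes $\sum_iv'_{i\pi(i)}$.
3. By linear programming, find $s\ge0$ of least sum such that $v'_{i\pi(i)}+s_i\ge v'_{i\pi(h)}+s_h$ for all $i,h$.
4. Give agent $i$ the subsidy $s_i$ and the tasks $T_i=\{j\in S_{\pi(i)}:\alpha'_jq_{ij}\ge c_{ij}\}$ at shares $\alpha'$. Use the zero-rent assignment for all remaining tasks.

Step 3 is feasible by the following form of the longest-path argument of Halpern and Shah [7].

**Lemma 4.** Let $b$ be a real $n\times n$ matrix, and let the permutation $\pi$ maximize $\sum_ib_{i\pi(i)}$. Put $D=\sum_i\big(\max_hb_{ih}-b_{i\pi(i)}\big)$. Then there are $y_1,\dots,y_n\in[0,D]$ such that $b_{i\pi(i)}+y_i\ge b_{i\pi(h)}+y_h$ for all $i,h$.

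*Proof.* In the complete digraph on the agents, give arc $(i,h)$ the weight $b_{i\pi(h)}-b_{i\pi(i)}$. By the optimality of $\pi$, no cycle has positive weight. Let $y_i$ be the largest weight of a walk starting at $i$, with the empty walk allowed. Then $y_i\ge0$, and the required inequalities hold by prepending an arc to a walk. The largest weight is attained by a simple path. Such a path leaves each vertex at most once, so its weight is at most $D$. ∎

Repair always returns an EFS contract. Indeed, passing from $S_{\pi(i)}$ to $T_i$ leaves agent $i$'s value unchanged and cannot increase anyone else's value for that bundle. The zero-rent tasks change no values. The effort constraints hold by construction.

**Lemma 5.** Let $(S^*,\alpha^*,s^*)$ be an EFS contract with revenue $R^*$. Let $(S,\alpha)$ be an assignment with $G(S,\alpha)\ge G(S^*,\alpha^*)$ and
$$|u_i(S_h;\alpha)-u_i(S^*_h;\alpha^*)|\le\eta^2W\qquad\text{for all }i,h.$$
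Then Repair, applied to $(S,\alpha)$, returns a contract with revenue at least $R^*-7n^2\eta W$.

*Proof.* Write $v_{ih}=u_i(S_h;\alpha)$, $v^*_{ih}=u_i(S_h^*;\alpha^*)$ and $G=G(S,\alpha)$.

Consider any agent $i$ and task $j$. If $\alpha'_jq_{ij}<c_{ij}$, then $u_{ij}(\alpha'_j)=u_{ij}(\alpha_j)=0$. Otherwise $(1-\alpha'_j)q_{ij}\le w_{ij}\le W_j$, and
$$0\le u_{ij}(\alpha'_j)-u_{ij}(\alpha_j)\le\frac{\eta}{1-\eta}(1-\alpha'_j)q_{ij}\le2\eta W_j. \tag{6}$$

*Gross revenue.* The output has gross revenue at least
$$G'=\sum_i\sum_{j\in T_i}(1-\alpha'_j)q_{ij}.$$
Using in turn the effort constraints of $(S,\alpha)$, the optimality of $\pi$, and (6), we get
$$\sum_iv_{ii}+\eta G=\sum_iv'_{ii}\le\sum_iv'_{i\pi(i)}\le\sum_iv_{i\pi(i)}+\frac\eta{1-\eta}G'. \tag{7}$$
Summing the envy constraints $v^*_{ii}+s^*_i\ge v^*_{i\pi(i)}+s^*_{\pi(i)}$ gives $\sum_iv^*_{i\pi(i)}\le\sum_iv^*_{ii}$. Hence $\sum_iv_{i\pi(i)}\le\sum_iv_{ii}+2n\eta^2W$. Together with (7) and $G\le W$, this gives
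$$G'\ge(1-\eta)(G-2n\eta W)\ge G-(2n+1)\eta W.$$

*Subsidies.* By (6) and the hypothesis,
$$|v'_{ih}-v^*_{ih}|\le(2\eta+\eta^2)W\le\tfrac52\eta W.$$
Put $b_{ih}=v'_{ih}+s^*_h$. Since the starred contract is EFS, $\max_hb_{ih}-b_{ii}\le5\eta W$ for every $i$. The permutation $\pi$ also maximizes $\sum_ib_{i\pi(i)}$, so Lemma 4 applies with
$$D\le\sum_i\big(\max_hb_{ih}-b_{ii}\big)\le5n\eta W.$$
The resulting subsidies $s^*_{\pi(i)}+y_i$ are feasible in step 3. So the output pays at most $\sum_is_i^*+5n^2\eta W$ in subsidies.

The total loss relative to $R^*$ is at most $(5n^2+2n+1)\eta W\le7n^2\eta W$. ∎

### 5.3 The approximation scheme

Set
$$\eta=\frac{\varepsilon}{7n^2P_n},\qquad\gamma=\frac{\eta^2W}{m}.$$
For each task $j$, define the set of candidate shares
$$A_j=\{0\}\cup\Big(\Big\{\frac{c_{ij}+t\gamma}{q_{ij}}:\ 1\le i\le n,\ q_{ij}>0,\ t=0,1,2,\dots\Big\}\cap[0,1]\Big).$$
A candidate of the second kind has $t\gamma\le w_{ij}\le W$, so $|A_j|\le1+n(1+m/\eta^2)$.

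The *profile* of an assignment is the $n\times n$ matrix
$$M_{ih}=\sum_{j\in S_h}\big\lfloor u_{ij}(\alpha_j)/\gamma\big\rfloor.$$
Its entries are integers in $[0,m/\eta^2]$, so there are at most $(1+m/\eta^2)^{n^2}$ profiles.

**The algorithm.** Process the tasks in order. For task $j$, try every agent and every share in $A_j$ that satisfies her effort constraint. For each profile reachable with the tasks processed so far, keep one partial assignment of largest gross revenue. This is a valid dynamic program because profiles and gross revenue are additive over tasks. At the end, apply Repair to every stored assignment and return the best result. For fixed $n$, the running time is polynomial in the input length and $1/\varepsilon$.

**Analysis.** Let $(S^*,\alpha^*,s^*)$ be an optimal EFS contract. Round each $\alpha_j^*$ down to the nearest $\hat\alpha_j\in A_j$.

Suppose that $q_{ij}>0$ and $\alpha^*_jq_{ij}\ge c_{ij}$, and let $t=\lfloor u_{ij}(\alpha_j^*)/\gamma\rfloor$. The candidate $(c_{ij}+t\gamma)/q_{ij}$ is at most $\alpha^*_j$, and hence at most $\hat\alpha_j$. Thus
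$$t\gamma\le\hat\alpha_jq_{ij}-c_{ij}\le u_{ij}(\alpha^*_j)<(t+1)\gamma.$$
For every other pair $(i,j)$, the value $u_{ij}$ is $0$ both before and after rounding. When $q_{ij}=0$, the effort constraint does not depend on the share. So rounding preserves the effort constraints and the profile, and it does not decrease gross revenue.

The dynamic program therefore stores an assignment $(S,\alpha)$ with the same profile $M$ as $(S^*,\alpha^*)$ and at least the same gross revenue. Both $u_i(S_h;\alpha)$ and $u_i(S_h^*;\alpha^*)$ lie in $[\gamma M_{ih},\gamma M_{ih}+m\gamma]$, and $m\gamma=\eta^2W$. By Lemma 5, the output has revenue at least
$$\mathrm{OPT}_{\rm EFS}-7n^2\eta W=\mathrm{OPT}_{\rm EFS}-\frac{\varepsilon W}{P_n}\ge(1-\varepsilon)\,\mathrm{OPT}_{\rm EFS}.$$
The last inequality is Theorem 1. This proves (b). ∎

## 6. Lotteries

The super-exponential price in Theorem 1 comes from requiring envy-freeness for the realized contract. Call a probability distribution over contracts *ex-ante EFS* if
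$$\mathbb E[V_i]\ge\mathbb E[u_i(S_h)+s_h]\qquad\text{for all }i,h.$$
Each realized contract must still allocate all tasks and satisfy the effort constraints. Revenue is measured in expectation.

**Proposition 6.** The price of fairness of ex-ante EFS lotteries with $n$ agents is exactly $n$. The upper bound needs no subsidies.

*Proof.* For the upper bound, treat each task $j$ separately. Fix an agent with welfare $W_j$, and let $\beta$ be the least share that satisfies her effort constraint. Draw one of the $n$ agents uniformly at random. If the drawn agent satisfies the effort constraint at $\beta$, give her the task at that share. Otherwise use the zero-rent assignment.

This task contributes exactly $u_{ij}(\beta)/n$ to agent $i$'s expected utility, and at most that much to her expected value for any other bundle. So the lottery is ex-ante EFS. With probability $1/n$ the task earns $W_j$, and otherwise it earns a nonnegative amount. The expected revenue is therefore at least $\mathrm{OPT}/n$.

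For the lower bound, take one task and $\delta\in(0,1)$. Agent $1$ has $q_1=n/\delta$ and $w_1=n$. Every other agent has $q_i=1$ and $c_i=0$. Thus $\mathrm{OPT}=n$.

In an ex-ante EFS lottery, let $x$ be the probability that agent $1$ gets the task. Whenever she does, the share is at least $1-\delta$. Hence $\mathbb E[V_i]\ge(1-\delta)x$ for every $i\ne1$. By (1),
$$\mathbb E[\mathrm{Rev}]\le nx+(1-x)-(n-1)(1-\delta)x\le1+(n-1)\delta.$$
Letting $\delta\to0$ completes the proof. ∎
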